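\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\fn}[1]{\mathit{#1}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\unit}{\mathsf{unit}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\pure}{\square}
\newcommand{\Ret}{\kw{return}\;}
\newcommand{\Let}[3]{\kw{let}\;#1=#2\;\kw{in}\;#3}
\newcommand{\Han}[2]{\kw{with}\;#1\;\kw{handle}\;#2}
\newcommand{\Ops}{\mathrm{Ops}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\ans}{\mathrm{ans}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coe}{\mathrm{coe}}
\newcommand{\rel}{\triangleright}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\Put}{\fn{put}}
\newcommand{\Get}{\fn{get}}
\newcommand{\Send}{\fn{send}}
\newcommand{\Recv}{\fn{recv}}
\newcommand{\Case}{\fn{case}}
\newcommand{\dum}{\fn{dum}}
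\newcommand{\obs}{\fn{obs}}
\newcommand{\run}{\fn{run}}
\newcommand{\pre}{\fn{pre}}
\newcommand{\last}{\fn{last}}
\newcommand{\zero}{\fn{zero}}
\newcommand{\Succ}{\fn{succ}}

\begin{document}
\title{Reachability for ATM-Typable Finitary PCF with Effect Handlers is
Decidable Exactly for Tame Operation Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Decidability Dichotomy for Effect Handlers with ATM}
\institute{}
\maketitle

\begin{abstract}
Reachability is decidable for finitary PCF and becomes undecidable once effect
handlers are added. Endo and Terauchi state that typing with answer type
modification (ATM) restores decidability, whatever the types of the operations.
We observe that a condition on these types is needed, and we determine it
exactly. We define when an operation signature is \emph{tame}, a property that
can be tested in polynomial time, and prove a dichotomy: a set of operation
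types has decidable reachability if and only if the signatures built from it
are tame. In the tame case the problem is \textsc{Tower}-complete. Tame
signatures include all those to which the continuation passing style (CPS)
transformation of Endo and Terauchi applies, and all stratified ones. They also
include signatures in which an operation occurs in its own type, and for which
that transformation yields no simple types. We prove decidability with a finite
model that cuts a computation only at answer types of finite information
content. Conversely, we show that every failure of tameness makes unbounded
counters programmable. This can happen even when all operations take and return
base-type values.
\end{abstract}

\section{Introduction}

Many verifiers for higher-order programs first abstract the data to finite
domains and then solve a reachability problem for the abstract
program~\cite{KSU11}. They rely on the decidability of reachability for
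finitary PCF, the simply-typed $\lambda$ calculus with recursion and finite
base types~\cite{Ong06,Kob09,TK14}.

Effect handlers~\cite{PP09} let a program give its own meaning to operations
such as exceptions, state and choice. They destroy this
decidability~\cite{DG24,Kob25}. Several recent papers recover it by restricting
the typable programs~\cite{SU24,SDU25,ET25,CDS26}, most of them by means of
answer type modification (ATM)~\cite{DF90,KUST24}. In particular, the main
theorem of Endo and Terauchi~\cite{ET25} says that reachability is decidable
for all programs typable in an ATM type system with subtyping. It places no
condition on the \emph{signature}, which gives each operation its type.

In this paper, we show that decidability does depend on the signature, and we
find the exact boundary. The CPS transformation of~\cite{ET25} translates an
effectful type to a function over the translated signature. This definition is
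circular as soon as the parameter, result or answer type of some operation
contains an effectful type. The circularity cannot always be removed, because
a class of programs that~\cite{ET25} itself proves undecidable is ATM-typable
(Example~\ref{ex:mm}). Nor is it always harmful. It already arises when the
clauses of one handler use the operations of another, and we shall see that
decidability can survive even when an operation occurs in its own answer type.

The boundary can be described as follows. When one operation follows another,
the clause of the second passes its result to the clause of the first through
an answer type. The possible successions of operations thus form a graph whose
edges are labeled by answer types. Roughly, a type is \emph{tame} if its
operations have tame parameters and results, and every cycle of its operations
has \emph{at least one} tame label. The definition is inductive, and the other
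labels on a cycle are unconstrained. Our contributions are the following.
\begin{itemize}
\item We prove that reachability is decidable, and \textsc{Tower}-complete, for
every tame signature (Theorem~\ref{thm:dec}). The result also holds when types
record which operations may be invoked.
\item We prove that no other choice of operation types is decidable
(Theorem~\ref{thm:undec}). This classifies all sets of operation types in the
system of~\cite{ET25} (Theorem~\ref{thm:main}).
\item We show that tameness can be tested in polynomial time and is strictly
more liberal than stratification (Proposition~\ref{prop:test} and
Example~\ref{ex:bracket}).
\end{itemize}
The classification restricts the types of operations and not the number of
their names. Our undecidability proof uses up to four names per type, and we do
not classify the non-tame signatures that have fewer.

Section~\ref{sec:prelim} recalls the language and its types.
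Section~\ref{sec:main} states and proves the results.
Section~\ref{sec:related} compares them with earlier work, and
Section~\ref{sec:conc} lists what remains open. Routine proofs are in the
appendix.

\section{Preliminaries}
\label{sec:prelim}

We use the language of~\cite{ET25}. Values $v$, computations $c$ and handlers
$h$ are as follows, where $o$ ranges over operations.\footnote{In~\cite{ET25}
the body of $\kw{rec}$ may be any value. At a function type it can be
$\eta$-expanded. At a base type it gives a value on which conditionals are
stuck, which would only add one element to the sets $X(b)$ of
Section~\ref{sec:model}.}
\[
\begin{array}{rcl}
v &::=& x \mid () \mid \kw{true} \mid \kw{false} \mid \lambda x.c \mid
 \kw{rec}\;f=\lambda x.c\\
c &::=& \Ret v \mid o\;v \mid v_1\;v_2 \mid
 \kw{if}\;v\;\kw{then}\;c_1\;\kw{else}\;c_2\\
 &\mid& \Let{x}{c_1}{c_2} \mid \Han{h}{c}\\
h &::=& \{\Ret x=c,\ \overline{o_i\;x\;k=c_i}\}
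\end{array}
\]
Reduction takes place inside the bound computation of a $\kw{let}$ and inside
the body of a with-handle block. Applications, conditionals and
$\Let{x}{\Ret v}{c}$ reduce as usual. With $E::=[\,]\mid\Let{x}{E}{c}$, the
rules for handlers are
\[
\begin{array}{ll}
\Han{h}{\Ret v}\to c[v/x] & \text{if }(\Ret x=c)\in h,\\
\Han{h}{E[o\;v]}\to c[v/x,\ (\lambda y.\Han{h}{E[\Ret y]})/k]\quad &
 \text{if }(o\;x\;k=c)\in h.
\end{array}
\]
An operation with no clause in the nearest handler is stuck. Reduction is
deterministic.

\begin{definition}[Reachability]
\normalfont
An instance of \emph{reachability} is a closed computation $c$, and the
question is whether $c\to^*\Ret\kw{true}$.
\end{definition}

A \emph{move} is an operation or the symbol $\ret$. A closed $c$ \emph{makes
the move} $\ret$ if $c\to^*\Ret v$, in which case it \emph{converges}. It makes
the move $o$ if $c\to^*E[o\;v]$. We use the usual abbreviations: $c_1;c_2$,
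curried functions, computations in value positions and conversely, and $\_$ for
an unused variable. We write $\Omega$ for $(\kw{rec}\;f=\lambda x.f\;x)\;()$.
An omitted return clause has body $\Omega$. The \emph{approximants} of
$\kw{rec}\;f=v$ are $v_0=\lambda\_.\Omega$ and $v_{m+1}=v[v_m/f]$.

\begin{lemma}
\label{lem:untyped}
\begin{enumerate}
\item Let $c^{(m)}$ result from a closed $c$ by replacing some chosen recursive
definitions with their $m$-th approximants. If $c\to^*\Ret\kw{true}$, then the
same holds of $c^{(m)}$ for all large $m$. If it holds of some $c^{(m)}$, then
it holds of $c$.
\item Replacing a closed subcomputation by one of its reducts does not affect
convergence.
\item Mutually recursive definitions can be expressed by $\kw{rec}$, with the
same types and the same behavior.
\end{enumerate}
\end{lemma}

Value types $\tau$ and computation types $\rho$ are given by
\[
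b::=\unit\mid\bool\qquad \tau::=b\mid\tau\to\rho\qquad
\rho::=\tau/\pure\mid\tau/\rho_1\Rightarrow_\eps\rho_2 .
\]
The type $\tau/\pure$ is \emph{pure}, and $\tau/\rho_1\Rightarrow_\eps\rho_2$
is \emph{effectful}. Both have \emph{value type} $\tau$. The \emph{row} $\eps$
is a set of operations. A \emph{signature} $\Sigma$ gives finitely many
operations their types
\[
\Sigma(o)=A_o\to B_o/I_o\Rightarrow J_o ,
\]
where $A_o,B_o$ are value types and $I_o,J_o$ are computation types. By a
\emph{subterm of $\Sigma$} we mean a subterm of one of these four components.

Figure~\ref{fig:types} gives the rules. Those for constants, variables,
$\lambda$, $\kw{rec}$, application and $\kw{if}$ are the usual ones. Types,
signatures and derivations are \emph{plain} if all their rows are the set of
all operations, and then we omit the rows. The plain fragment is the system
of~\cite{ET25}. We add rows only to make the decidability result more general.
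A closed $c$ is \emph{$\Sigma$-typable} if $\vdash c:\tau/\pure$ for some
$\tau$.

\begin{figure}[t]
\small
\[
\begin{array}{c}
\dfrac{\Gamma\vdash v:\tau}{\Gamma\vdash\Ret v:\tau/\pure}\qquad
\dfrac{\Gamma\vdash v:A_o\quad o\in\eps}
 {\Gamma\vdash o\;v:B_o/I_o\Rightarrow_\eps J_o}\qquad
\dfrac{\Gamma\vdash e:\sigma\quad\sigma\le\sigma'}{\Gamma\vdash e:\sigma'}\\[3ex]
\dfrac{\Gamma\vdash c_1:\tau_1/\pure\quad\Gamma,x:\tau_1\vdash c_2:\tau_2/\pure}
 {\Gamma\vdash\Let{x}{c_1}{c_2}:\tau_2/\pure}\\[3ex]
\dfrac{\Gamma\vdash c_1:\tau_1/\rho\Rightarrow_\eps\rho'\quad
 \Gamma,x:\tau_1\vdash c_2:\tau_2/\rho''\Rightarrow_\eps\rho}
 {\Gamma\vdash\Let{x}{c_1}{c_2}:\tau_2/\rho''\Rightarrow_\eps\rho'}\\[3ex]
\dfrac{\Gamma\vdash c:\tau/\rho\Rightarrow_\eps\rho'\quad
 \Gamma,x:\tau\vdash c':\rho\quad
 \overline{\Gamma,x:A_{o_i},k:B_{o_i}\to I_{o_i}\vdash c_i:J_{o_i}}}
 {\Gamma\vdash\Han{\{\Ret x=c',\overline{o_i\;x\;k=c_i}\}}{c}:\rho'}\\[3ex]
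b\le b\qquad
\dfrac{\tau'\le\tau\quad\rho\le\rho'}{\tau\to\rho\le\tau'\to\rho'}\qquad
\dfrac{\tau\le\tau'}{\tau/\pure\le\tau'/\pure}\\[3ex]
\dfrac{\tau\le\tau'\quad\rho_1\le\rho_2}
 {\tau/\pure\le\tau'/\rho_1\Rightarrow_\eps\rho_2}\qquad
\dfrac{\tau\le\tau'\quad\rho_1'\le\rho_1\quad\rho_2\le\rho_2'\quad
 \eps\subseteq\eps'}
 {\tau/\rho_1\Rightarrow_\eps\rho_2\le\tau'/\rho_1'\Rightarrow_{\eps'}\rho_2'}
\end{array}
\]
\caption{ATM typing and subtyping. Here $e$ is a value or a computation, and
$\sigma$ is a type of either kind.}
\label{fig:types}
\end{figure}

A pure type \emph{permits} only the move $\ret$. The type
$\rho=\tau/\rho_1\Rightarrow_\eps\rho_2$ permits $\ret$ if $\rho_1\le\rho_2$,
and it permits $o$ if $o\in\eps$ and $J_o\le\rho_2$. For such $\rho$ and its
permitted moves we put
\[
\ans(\rho,\ret)=(\rho_1,\rho_2),\qquad \ans(\rho,o)=(J_o,\rho_2),\qquad
\rho\cdot o=\tau/\rho_1\Rightarrow_\eps I_o .
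\]

\begin{lemma}
\label{lem:typing}
\begin{enumerate}
\item Subtyping is a preorder, and a supertype permits all the moves of a
subtype. Substitution and reduction preserve types.
\item If $\vdash\Ret v:\rho$, then $\rho$ permits $\ret$ and $v$ has the value
type of $\rho$. If $\vdash E[o\;v]:\rho$, then $\rho$ permits $o$,
$\vdash v:A_o$, and $y:B_o\vdash E[\Ret y]:\rho\cdot o$.
\item Suppose that $\Han{h}{c}$ is closed and typed from $\vdash c:\rho$, and
that $c$ makes the move $\mu$. Then the block either gets stuck or reduces to a
computation whose type is the first component of $\ans(\rho,\mu)$.
\end{enumerate}
\end{lemma}

\section{Main Results}
\label{sec:main}

We first show that some condition on $\Sigma$ is necessary. Throughout,
$O=\unit/\pure$.

\begin{example}
\label{ex:mm}
Let $N=\unit\to\unit/O\Rightarrow O$, and take the plain signature with the one
operation $\fn{inc}:N\to\unit/O\Rightarrow O$. The value $\lambda\_.()$ has
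type $N$, and so has $\lambda\_.\fn{inc}\;x$ when $x:N$. Moreover,
\[
\Han{\{\Ret\_=c_0,\ \fn{inc}\;y\;\_=c_1\}}{x\;()}
\]
has type $O$ when $c_0$ and $c_1$ do, where $y:N$. These three expressions are
zero, successor and test-and-decrement. They are the building blocks of the
class $\mathit{MM}$, for which reachability is proved undecidable
in~\cite[Sect.~3.4]{ET25}. So $\mathit{MM}$ is ATM-typable, and the main
theorem of~\cite{ET25} fails for this signature.
\end{example}

Because of subtyping, a term may be produced at one type and consumed at a
larger one. A \emph{channel} is a pair $(\sigma,\sigma')$ with
$\sigma\le\sigma'$. We call $\sigma$ its \emph{producer} and $\sigma'$ its
\emph{consumer}, and we identify a type $\sigma$ with $(\sigma,\sigma)$. A
function channel $(\tau_1\to\rho_1,\tau_2\to\rho_2)$ has the \emph{argument
channel} $(\tau_2,\tau_1)$ and the \emph{result channel} $(\rho_1,\rho_2)$. For
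a computation channel $\gamma$, we write $\val(\gamma)$ for the channel of its
two value types. We write $\row(\gamma)$ for the row of its producer, or
$\emptyset$ if the producer is pure.

Some moves are permitted but can never occur in a converging run. An exact
criterion has to disregard them.

\begin{definition}[Liveness]
\normalfont
A move $\mu$ permitted by $\rho'$ is \emph{visible} at $\rho'$ if $\rho'$ is
pure or $\ans(\rho',\mu)$ is live. A computation channel $(\rho,\rho')$
\emph{allows} $\mu$ if $\rho$ permits $\mu$ and $\mu$ is visible at $\rho'$.
The channel is \emph{live} if it allows some move, and \emph{dead} otherwise.
This is a recursion on the size of $\rho'$.
\end{definition}

The \emph{operation graph} has an edge $o\to o'$ whenever
$\ell(o,o')=(J_{o'},I_o)$ is a live channel. This channel is the \emph{label}
of the edge. A \emph{cycle} is a nonempty closed walk.

Let $\gamma=(\rho,\rho')$ be a computation channel. We write $\Ops(\gamma)$ for
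the set of operations that can be reached, within $\row(\gamma)$, from the
operations that $\gamma$ allows. The \emph{positions} of $\gamma$ are
$\Pos(\gamma)=\{\bullet\}\cup\Ops(\gamma)$. We put $\gamma\cdot\bullet=\gamma$
and $\gamma\cdot o=(\rho\cdot o,\rho'\cdot o)$. Note that $\gamma\cdot o$
allows an operation $o'$ exactly when $o'\in\row(\gamma)$ and $o\to o'$, and
that $(\gamma\cdot o)\cdot o'=\gamma\cdot o'$.

\begin{definition}[Tameness]
\label{def:tame}
\normalfont
The \emph{tame} channels are the least set closed under these rules.
\begin{enumerate}
\item Every channel $(b,b)$ is tame.
\item A function channel is tame if its result channel is dead, or if its
argument and result channels are both tame.
\item A computation channel $\gamma$ is tame if
\begin{enumerate}
\item $\val(\gamma)$ is tame, or no $\gamma\cdot p$ with $p\in\Pos(\gamma)$
allows $\ret$;
\item $A_o$ is tame for all $o\in\Ops(\gamma)$;
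\item $B_o$ is tame for all $o\in\Ops(\gamma)$ such that $\gamma\cdot o$ is
live; and
\item every cycle within $\Ops(\gamma)$ has an edge with a tame label.
\end{enumerate}
\end{enumerate}
The \emph{rank} of a tame channel is the stage at which it appears when the
rules are iterated from the empty set. The other channels are \emph{wild}. A
signature is tame if all channels over it are tame, and wild otherwise.
\end{definition}

In Example~\ref{ex:mm}, $N$ can be tame only if $A_{\fn{inc}}=N$ has a lower
rank. That signature is therefore wild. The next two signatures are plain and
tame, although the CPS transformation of types is circular on both.

\begin{example}
Let $R=\unit/O\Rightarrow O$, $a:\unit\to\bool/O\Rightarrow O$ and
$a':\unit\to\bool/R\Rightarrow R$. A clause for $a'$ may then invoke $a$. The
only simple cycles are the loops at $a$ and $a'$, with labels $O$ and $R$.
Since $\Ops(R)=\{a\}$, both labels are tame.
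\end{example}

\begin{example}
\label{ex:bracket}
Let $N$ be as in Example~\ref{ex:mm}, let $R=N/\pure$, and take
\[
\fn{open}:\unit\to\unit/R\Rightarrow O,\qquad
\fn{close}:\bool\to\unit/O\Rightarrow R .
\]
A value of type $N$ may perform any number of $\fn{open}$--$\fn{close}$ pairs,
and the clause for $\fn{close}$ passes such a value to the clause for
$\fn{open}$. Each operation thus occurs in its own type. Still, every cycle
uses the edge $\fn{close}\to\fn{open}$, whose label is $O$, so the signature is
tame.

Now add $\fn{tick}:\unit\to\unit/R\Rightarrow R$. The loop at $\fn{tick}$ has
label $R$, which is tame only if $N$ is. But $N$ can reach this loop. The
signature has become wild, although all its parameters and results have base
types.
\end{example}

\begin{theorem}[Dichotomy]
\label{thm:main}
Let $\mathcal S$ be any set of operation types of the system of~\cite{ET25}.
Consider the programs that are typable in that system under some signature
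with types in $\mathcal S$. Reachability is decidable for these programs if and
only if every such signature is tame.
\end{theorem}

Let $\Sigma^{(4)}$ be $\Sigma$ with four copies of each operation, each row
being replaced by the set of all copies of its members. Theorem~\ref{thm:main}
is an immediate consequence of the following two theorems.

\begin{theorem}[Decidability]
\label{thm:dec}
There is one algorithm that decides reachability for all programs that are
$\Sigma$-typable for some tame $\Sigma$. When a typing derivation is part of
the input, the problem is \textsc{Tower}-complete for each tame $\Sigma$.
\end{theorem}

\begin{theorem}[Undecidability]
\label{thm:undec}
If $\Sigma$ is wild, then reachability is undecidable for
$\Sigma^{(4)}$-typable programs. If $\Sigma$ is plain, this holds already for
programs with plain derivations.
\end{theorem}

Section~\ref{sec:test} gives basic properties of the definitions.
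Sections~\ref{sec:model} and~\ref{sec:counters} prove the two theorems.

\subsection{Recognizing Tame Signatures}
\label{sec:test}

\begin{lemma}[Monotonicity]
\label{lem:mono}
\begin{enumerate}
\item If $\rho\le\pi$, $\rho$ permits $\mu$, and $\mu$ is visible at $\pi$,
then $\mu$ is visible at $\rho$.
\item If $\rho\le\pi\le\pi'\le\rho'$ and $(\rho,\rho')$ is live, then
$(\pi,\pi')$ is live.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction, on the size of $\pi$ in~1 and of $\rho'$ in~2.
Item~1 is trivial for pure $\rho$. Otherwise $\pi$ is effectful, and the
components of $\ans(\rho,\mu)$ lie between those of $\ans(\pi,\mu)$. So item~2
applies, for a proper subterm of $\pi$. For item~2, a move allowed by
$(\rho,\rho')$ is permitted by $\pi$ and by $\pi'$, and it is visible at $\pi'$
by item~1. \qed
\end{proof}

Call $\Sigma$ \emph{stratified} if its operations can be linearly ordered so
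that the rows inside each $\Sigma(o)$ contain only operations smaller than $o$.
The type translation of~\cite{ET25} is defined when no subterm of $\Sigma$ is
effectful, and such a signature is trivially stratified.

\begin{proposition}
\label{prop:test}
\begin{enumerate}
\item $\Sigma$ is tame if and only if all $A_o$ and $B_o$ are tame and every
cycle has a tame label. This can be tested in polynomial time.
\item If $\Sigma_0$ is plain and tame, then so is every plain $\Sigma$ whose
operation types all occur in $\Sigma_0$.
\item Every stratified signature is tame.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The conditions supply (b)--(d) for every computation channel, so all
channels are tame by induction on their size. Conversely, a cycle through $o$
lies within $\Ops(\unit/I_o\Rightarrow I_o)$, so it has a tame label if
$\Sigma$ is tame. For pairs of subterms of $\Sigma$, subtyping, liveness and
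tameness depend only on other such pairs, and (d) is an acyclicity test.
Iteration therefore computes them in polynomial time.

2. Map each operation of $\Sigma$ to one of the same type in $\Sigma_0$. By
induction on the consumer, allowed moves are mapped to allowed moves, so live
plain channels remain live. Hence $\Ops$ is mapped into $\Ops$, and cycles are
mapped to cycles with the same labels. By induction on the rank over
$\Sigma_0$, every plain channel is tame over $\Sigma$. Now apply item~1.

3. We use induction on the largest operation in a row of the channel, and then
on size. Argument, result and value channels are smaller and have no new rows.
The channels in (b)--(d) mention only operations smaller than some member of
$\row(\gamma)$. \qed
\end{proof}

By item~2, for a finite $\mathcal S$ the condition of Theorem~\ref{thm:main} is
a single polynomial-time test, on the signature with one name per type.

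\subsection{A Finite Model and the Proof of Theorem~\ref{thm:dec}}
\label{sec:model}

Fix a tame $\Sigma$. An edge is \emph{cut} for a row $\eps$ if it lies on a
cycle within $\eps$ on which no label has a smaller rank than its own. The cut
edges of a computation channel $\gamma$ are the edges within $\Ops(\gamma)$
that are cut for $\row(\gamma)$. A cycle within $\row(\gamma)$ that meets
$\Ops(\gamma)$ stays in $\Ops(\gamma)$. This gives the two facts that we need.
\begin{itemize}
\item The edges within $\Ops(\gamma)$ that are not cut form an acyclic graph.
\item The label of a cut edge of $\gamma$ has a lower rank than $\gamma$,
by~(d).
\end{itemize}
Also, $\gamma\cdot o$ has at most the rank of $\gamma$ for $o\in\Ops(\gamma)$.

\subsubsection{The sets.}
By induction on rank, we define a finite nonempty set $X(\gamma)$ for every
channel. The set $X(b)$ consists of the constants of type $b$. For a function
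channel with argument $\alpha$ and result $\beta$, we take all functions
$X(\alpha)\to X(\beta)$.

For a computation channel $\gamma$, we first define sets $T(\gamma\cdot p)$ of
finite \emph{trees}, simultaneously for $p\in\Pos(\gamma)$. A tree of
$T(\gamma\cdot p)$ is
\begin{itemize}
\item the leaf $\bot$;
\item a leaf $\ret(x)$ with $x\in X(\val(\gamma))$, if $\gamma\cdot p$ allows
$\ret$; or
\item $o(a,\kappa)$ with $a\in X(A_o)$ and $\kappa:X(B_o)\to T(\gamma\cdot o)$,
if $\gamma\cdot p$ allows $o$.
\end{itemize}
A dead channel has the single tree $\bot$. Here and for function channels, we
read a space of functions into a dead channel as one point, without reference
to its domain. Only sets of lower rank are then used.

A \emph{step} of $\gamma$ is a pair $e=(p,o)$ such that $p\in\Pos(\gamma)$ and
$\gamma\cdot p$ allows $o$. The steps with $p\ne\bullet$ are the edges within
$\Ops(\gamma)$. An \emph{evaluator} gives each step $e=(p,o)$ a set $Y_e$ and a
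function $\ev_e$ from the trees of $T(\gamma\cdot p)$ with root $o$ to $Y_e$.
We put $\ev_p(t)=t$ for a leaf $t$, and $\ev_p(t)=(o,\ev_{(p,o)}(t))$ when $t$
has root $o$. We require:
\begin{enumerate}
\item[(E1)] $\ev_e(o(a,\kappa))=g_e(a,\ev_o\circ\kappa)$ for some function
$g_e$;
\item[(E2)] $Y_e=X(\ell(e))$ if $e$ is a cut edge.
\end{enumerate}
The other sets $Y_e$ are arbitrary. We write $t\sim t'$ if
$\ev_\bullet(t)=\ev_\bullet(t')$ for all evaluators, and define
$X(\gamma)=T(\gamma)/{\sim}$.

\begin{lemma}
\label{lem:finite}
The relation $\sim$ is decidable and has finitely many classes, whose
representatives can be computed. If $\kappa(y)\sim\kappa'(y)$ for all $y$, then
$o(a,\kappa)\sim o(a,\kappa')$.
\end{lemma}
\begin{proof}
For a cut edge $e$, let $Z_e=X(\ell(e))$. For any other step $e=(p,o)$, let
\[
Z_e=X(A_o)\times(X(B_o)\to Z_o),
\]
where $Z_o$ is the disjoint union of the leaves of $T(\gamma\cdot o)$ and the
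sets $Z_{(o,o')}$. These sets are well defined and finite, because the non-cut
edges are acyclic. Call an evaluator \emph{standard} if $Y_e=Z_e$ for all $e$,
and $g_e$ is the identity on the non-cut steps. There are finitely many
standard evaluators.

Take any evaluator $\ev$, with its functions $g_e$ extended to total ones.
Define $\pi_e:Z_e\to Y_e$ as the identity on cut edges, and by
$\pi_e(a,z)=g_e(a,\pi_o\circ z)$ on the other steps $e=(p,o)$. Here $\pi_o$
fixes leaves and acts as $\pi_{(o,o')}$ on $Z_{(o,o')}$. Let $\ev'$ be the
standard evaluator with $g'_e(a,z)=g_e(a,\pi_o\circ z)$ on cut edges. Induction
on trees gives $\ev_e=\pi_e\circ\ev'_e$ for all $e$. So the standard evaluators
alone determine $\sim$.

The vector of values of a tree under all standard evaluators ranges over a
finite set and is computed bottom-up. Saturation under the constructors
therefore finds all such vectors, each with a representative.

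Finally, an evaluator for $\gamma$ yields one for $\gamma\cdot o$ whose
$\ev_\bullet$ is $\ev_o$. The last claim then follows from (E1). \qed
\end{proof}

We may thus apply the constructors to classes. We let $\ret(x)$ and
$o(a,\kappa)$ stand for $\bot$ in a channel that does not allow the move.

Let $\gamma,\delta$ be computation channels with
$\row(\gamma)\subseteq\row(\delta)$. A \emph{grafting} is a family of maps
$\varphi_p:T(\gamma\cdot p)\to T(\delta\cdot p)$, for
$p\in\Pos(\gamma)\cap\Pos(\delta)$, such that
$\varphi_p(o(a,\kappa))=o(a,\varphi_o\circ\kappa)$. Its values on leaves are
arbitrary.

\begin{lemma}
\label{lem:graft}
Each map $\varphi_p$ of a grafting respects $\sim$.
\end{lemma}
\begin{proof}
It suffices to treat $p=\bullet$, since the maps from any position onward again
form a grafting. Let $\ev$ be an evaluator for $\delta$. For a step $e=(p,o)$
of both channels, put $\ev'_e=\ev_e\circ\varphi_p$. On the other steps of
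$\gamma$, let $\ev'_e$ be a constant, in $X(\ell(e))$ if $e$ is cut. An edge
that is cut for $\row(\gamma)$ is cut for $\row(\delta)$, so (E2) holds. At a
common position $p$, the value $\ev_p(\varphi_p(t))$ is determined by
$\ev'_p(t)$. This gives (E1) for $\ev'$, and for $p=\bullet$ it gives the
claim. \qed
\end{proof}

\subsubsection{The logical relation.}
By induction on rank, we define $e\rel_\gamma x$ for $x\in X(\gamma)$ and
closed $e$ of the producer type of $\gamma$. At a base type it means $e=x$. At
a function channel with argument $\alpha$ and result $\beta$, it means that
$e\;w\rel_\beta x(y)$ whenever $w\rel_\alpha y$. At computation channels we
take the least relations closed under the following rules, simultaneously for
a channel and its positions.
\begin{itemize}
\item $c\rel_\gamma\bot$ if $c$ makes no move that $\gamma$ allows.
\item $c\rel_\gamma\ret(x)$ if $\gamma$ allows $\ret$, $c\to^*\Ret v$, and
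$v\rel_{\val(\gamma)}x$.
\item $c\rel_\gamma o(a,\kappa)$ if $\gamma$ allows $o$, $c\to^*E[o\;v]$,
$v\rel_{A_o}a$, and $E[\Ret w]\rel_{\gamma\cdot o}\kappa(y)$ whenever
$w\rel_{B_o}y$.
\end{itemize}
To keep the induction on rank valid, we drop the quantified condition when
$\beta$ or $\gamma\cdot o$ is dead. It then holds anyway, by the first rule and
Lemma~\ref{lem:typing}, so we can ignore this exception from now on. If $c$ is
well typed, $c\to^*c'$ and $c'\rel_\gamma x$, then $c\rel_\gamma x$.

We write $(\sigma,\sigma')\preceq(\pi,\pi')$ if $\sigma\le\pi$ and
$\sigma'\le\pi'$.

\begin{lemma}[Coercion]
\label{lem:coe}
For $\gamma\preceq\delta$ there is a computable map $\coe:X(\gamma)\to
X(\delta)$ such that $e\rel_\gamma x$ implies $e\rel_\delta\coe(x)$.
\end{lemma}
\begin{proof}
We use induction on the size of the types. At base types we take the identity,
and at function channels $x\mapsto\coe\circ x\circ\coe$. At computation
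channels we take the grafting that fixes $\bot$ and maps $\ret(x)$ to
$\ret(\coe(x))$. At every common position we have
$\gamma\cdot p\preceq\delta\cdot p$, and we argue by induction on the rules for
$\rel$.

If $c\rel_{\gamma\cdot p}\bot$, then a move made by $c$ is permitted by the
producer of $\gamma\cdot p$ and is not visible at its consumer. By
Lemma~\ref{lem:mono}(1), $\delta\cdot p$ does not allow that move. For the
other two rules, if $\delta\cdot p$ allows the move, we apply the same rule and
the induction hypotheses. If it does not, we apply the first rule. \qed
\end{proof}

\subsubsection{The interpretation.}
Fix $m\ge0$. Consider a derivation of $\Gamma\vdash e:\sigma$, and let $\eta$
map each $x:\tau$ of $\Gamma$ into $X(\tau)$. We define
$\sem{e}_m\eta\in X(\sigma)$ by recursion on the derivation, omitting $m$ and
$\eta$ where they are clear.

Constants, variables, $\lambda$, application and $\kw{if}$ have their
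set-theoretic meaning, and subsumption is $\coe$. We put
$\sem{\Ret v}=\ret(\sem v)$ and $\sem{o\;v}=o(\sem v,\,y\mapsto\ret(y))$. We
interpret $\kw{rec}\;f=v$ as $\Phi^m(y\mapsto\bot)$, where
$\Phi(u)=\sem v\eta[f\mapsto u]$.

For the two remaining constructs we name the types as in
Figure~\ref{fig:types}, and put $F_\bullet=\rho'$ and $F_o=I_o$.

\emph{Let.} Let $\gamma$ be the type of $c_1$ and $\delta$ the type of the
whole expression. They have the same positions, and they allow the same
operations at each position. Let $\varphi$ be the grafting that fixes $\bot$
and maps $\ret(u)$ at position $p$ to a representative of
\[
\coe(\sem{c_2}\eta[x\mapsto u])\in X(\delta\cdot p).
\]
In the effectful case this coercion exists because $\gamma\cdot p$ permits
$\ret$, that is, $\rho\le F_p$. The meaning of the $\kw{let}$ is
$\varphi_\bullet(\sem{c_1})$.

\emph{Handle.} Let $\gamma$ be the type of the handled computation $c$. Let
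$r(u)\in X(\rho)$ be the meaning of the return clause. Let
$h_o(a,k)\in X(J_o)$ be the meaning of the clause for $o$, or $\bot$ if there
is none. Define $\psi_p:T(\gamma\cdot p)\to X(F_p)$ by $\psi_p(\bot)=\bot$,
$\psi_p(\ret(u))=\coe(r(u))$ and $\psi_p(o(a,\kappa))=\coe(\ev_{(p,o)}(o(a,\kappa)))$,
where
\[
\ev_{(p,o)}(o(a,\kappa))=\coe(h_o(a,\psi_o\circ\kappa))\in X((J_o,F_p)).
\]
The value $\psi_p(t)$ is determined by $\ev_p(t)$, so (E1) holds. For
$p\ne\bullet$ we have $(J_o,F_p)=\ell(p,o)$, so (E2) holds. Hence $\ev$ is an
evaluator, and every $\psi_p$ respects $\sim$. The meaning of the block is
$\psi_\bullet(\sem c)$.

\begin{lemma}[Fundamental Lemma]
\label{lem:fund}
Let $e^{(m)}$ be $e$ with all its recursive definitions replaced by their
$m$-th approximants. Suppose that $\Gamma\vdash e:\sigma$, and that
$\theta(x)\rel_\tau\eta(x)$ for all $x:\tau$ in $\Gamma$. Then
$e^{(m)}\theta\rel_\sigma\sem e_m\eta$.
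\end{lemma}
\begin{proof}
We use induction on the derivation. Subsumption is Lemma~\ref{lem:coe}. For
$\kw{rec}$, the $i$-th approximant is related to $\Phi^i(y\mapsto\bot)$, by
induction on $i$. Apart from let and handle, the other cases follow directly
from the definition of $\rel$. Below we write $c_2$ and $h$ for their
approximated instances under $\theta$.

\emph{Let.} We show, by induction on the rules for $\rel$, that
\[
c\rel_{\gamma\cdot p}u\quad\text{implies}\quad
(\Let{x}{c}{c_2})\rel_{\delta\cdot p}\varphi_p(u).
\]
For the rule for $\ret$, the $\kw{let}$ reduces to $c_2[v/x]$, and we use the
outer induction hypothesis and Lemma~\ref{lem:coe}. For the rule for $o$, it
reduces to $E'[o\;v]$ with $E'=(\Let{x}{E}{c_2})$, and we use the inner
hypothesis.

Consider the rule for $\bot$. If $c$ makes no move, or makes an operation move
that is not allowed, then the same is true of the $\kw{let}$. Otherwise $c$
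returns some $v$ although $\gamma\cdot p$ does not allow $\ret$. Then
$\gamma$ is effectful, $\rho\le F_p$ by Lemma~\ref{lem:typing}, and
$(\rho,F_p)$ is dead. The $\kw{let}$ reduces to
$c_2[v/x]:\tau_2/\rho''\Rightarrow_\eps\rho$. For any move $\mu$ of this
computation, $\ans(\delta\cdot p,\mu)=(\pi,F_p)$ with $\pi\le\rho$. This
channel is dead by Lemma~\ref{lem:mono}(2), so $\delta\cdot p$ does not allow
$\mu$.

\emph{Handle.} We show in the same way that
\[
c\rel_{\gamma\cdot p}u\quad\text{implies}\quad
(\Han{h}{c})\rel_{F_p}\psi_p(u).
\]
For the rule for $\ret$, we use the outer hypothesis for the return clause and
Lemma~\ref{lem:coe}. For the rule for $o$, the inner hypothesis gives
\[
\lambda y.\Han{h}{E[\Ret y]}\ \rel_{B_o\to I_o}\ \psi_o\circ\kappa .
\]
We then use the outer hypothesis for the clause of $o$, and
Lemma~\ref{lem:coe} twice. If there is no such clause, the block is stuck, and
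both coercions fix $\bot$.

Consider the rule for $\bot$. If $c$ makes no move, neither does the block.
Otherwise $c$ makes a move $\mu$ that is permitted, and for which
$\ans(\gamma\cdot p,\mu)=(\pi,F_p)$ is dead. By Lemma~\ref{lem:typing}(3), the
block gets stuck or reduces to a computation of type $\pi$. No move permitted
by $\pi$ is visible at $F_p$, so the block is related to $\bot$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dec}]
If they are not given, we find a tame $\Sigma$ and a derivation of
$\vdash c:\tau/\pure$ by enumeration. If $\tau\ne\bool$, the answer is no.
Otherwise $X(\bool/\pure)=\{\bot,\ret(\kw{true}),\ret(\kw{false})\}$. By
Lemma~\ref{lem:fund}, $c^{(m)}\to^*\Ret\kw{true}$ if and only if
$\sem c_m=\ret(\kw{true})$.

Let $M$ bound the size of $X(\tau')$ for the types $\tau'$ of all recursive
definitions in the derivation. For any map $\Phi$ on a set of at most $M$
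elements, $\Phi^m=\Phi^{M!}$ for all positive multiples $m$ of $M!$. So
$\sem c_m$ is the same for all these $m$. By Lemma~\ref{lem:untyped}(1),
\[
c\to^*\Ret\kw{true}\quad\text{if and only if}\quad\sem c_{M!}=\ret(\kw{true}),
\]
and the right-hand side is computable.

The computation uses only pairs of subterms of $\Sigma$ and of the types in the
derivation, together with their positions. Ranks are therefore polynomially
bounded. By the proof of Lemma~\ref{lem:finite}, each rank adds $O(|\Sigma|)$
exponentials to the size of the sets. The time is elementary in these sizes, so
the problem is in \textsc{Tower}~\cite{Sch16}.

It is \textsc{Tower}-hard to decide whether a closed simply-typed $\lambda$
term of type $\iota\to\iota\to\iota$ is $\beta$-equal to
$\lambda x.\lambda y.x$~\cite{Sta79,Ngu24}. Taking $\iota=\bool$ and applying
the term to $\kw{true}$ and $\kw{false}$ reduces this problem to reachability
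for a pure program. \qed
\end{proof}

\subsection{Counters from Wild Channels and the Proof of
Theorem~\ref{thm:undec}}
\label{sec:counters}

Fix a wild $\Sigma$. We shall program a type of counters. The difficulty is
that a wild channel need not let us extract even a Boolean from its contents.
We therefore observe only convergence, and write all case distinctions in CPS.
The counters and the encodings into wild channels are defined from each other,
and we justify them by induction on the number represented.

A \emph{test} is a closed computation of type $O$. For tests, $c\simeq c'$
means that both converge or neither does. We write $d$ for a fixed closed value
of the type that the context requires, namely $()$, $\kw{true}$ or
$\lambda\_.\Omega$. We put $\last_\ret(v)=\Ret v$ and
$\last_o(v)=(o\;v;\Omega)$. If $\rho$ permits $\mu$, then $\last_\mu(v)$ has
type $\rho$ for every $v$ of the appropriate type.

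\begin{lemma}
\label{lem:obs}
For every live channel $\alpha=(\rho,\rho')$ there are a closed
$\dum_\alpha:\rho$ and a context $\obs_\alpha[\,]$ with the following
properties. The context has its hole in evaluation position, and it maps closed
computations of type $\rho'$ to tests. For every test $c$, we have
$\obs_\alpha[c;\dum_\alpha]\simeq c$.
\end{lemma}
\begin{proof}
It suffices to make $\obs_\alpha[\dum_\alpha]$ converge. We use induction on
$\rho'$. Take an allowed move $\mu$ and put $\dum_\alpha=\last_\mu(d)$. If
$\rho'$ is pure, put $\obs_\alpha=([\,];())$. Otherwise
$\beta=\ans(\rho',\mu)$ is live. Put
$\obs_\alpha=\obs_\beta[\Han{h}{[\,]}]$, where the clause of $h$ for $\mu$ has
body $\dum_\beta$. \qed
\end{proof}

\subsubsection{The specification.}
Let $W$ be the finite set of wild channels whose components are subterms of
$\Sigma$. It is nonempty by Proposition~\ref{prop:test}(1). Put
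$\langle\tau\rangle=\tau$ and $\langle\rho\rangle=\unit\to\rho$. Fix
$\gamma_0\in W$ with producer $\sigma_0$, and let $P=\langle\sigma_0\rangle$.
An arrow into a value type will denote a pure function. The types of thunks,
counters and streams are
\[
U=\unit\to O,\qquad C=U\to((P\to O)\to(U\to P)\to O)\to O,\qquad S=C\to O .
\]
By mutual recursion we shall define $\Case:C\to U\to(C\to O)\to O$ and, for
each $\gamma=(\sigma,\sigma')\in W$, functions
\[
\begin{array}{ll}
\Put_\gamma:S\to\langle\sigma\rangle, &
\Get_\gamma:\langle\sigma'\rangle\to C\to O,\\
\Send_\gamma:C\to(\langle\sigma\rangle\to O)\to O,\qquad &
\Recv_\gamma:\langle\sigma'\rangle\to S\to O .
\end{array}
\]
The first pair passes a stream through $\gamma$, and the second pair passes a
number. Each $\Put_\gamma\;s$ will return a $\lambda$ abstraction at once.

Write $\Put$ and $\Get$ for the functions of $\gamma_0$, and $\fn{ok}$ for
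$\lambda\_.()$. The following are abbreviations for values.
\[
\begin{array}{rcl}
\zero&=&\lambda y.\lambda g.\,y\;()\\
\Succ(j)&=&\lambda y.\lambda g.\,g\;(\lambda x.\Get\;x\;j)\;
 (\lambda u.\Put\;(\lambda l.\fn{cmp}\;j\;l\;\fn{ok}\;u))
\end{array}
\]
The numerals are $\bar0=\zero$ and $\overline{n+1}=\Succ(\bar n)$. For a closed
$s:S$, let $s[n]$ be the test $s\;\bar0;\dots;s\;\bar n$. We shall prove the
following for all $n$, all $\gamma\in W$, and all closed well-typed arguments.
\begin{description}
\item[$(C_n)$] $\Case\;\bar n\;y\;K\simeq y\;()$ if $n=0$, and
$\Case\;\bar n\;y\;K\simeq K\;\overline{n-1}$ otherwise.
\item[$(P_n)$] $\Get_\gamma\;(\Put_\gamma\;s)\;\bar n\simeq s[n]$. Moreover, if
$\gamma$ is a computation channel and $t\;()$ makes no move, then
$\Get_\gamma\;t\;\bar n$ does not converge.
\item[$(S_n)$] There is a closed value $v$ such that
$\Send_\gamma\;\bar n\;K\simeq K\;v$ for all $K$, and
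$\Recv_\gamma\;v\;s\simeq s[n]$ for all $s$.
\end{description}
We use Lemma~\ref{lem:untyped}(2) tacitly, to replace a thunk by another one
whose body is a reduct of its own.

\subsubsection{Counters.}
Define
\[
\begin{array}{rcl}
\fn{cmp}\;j\;l\;y\;y'&=&\Case\;j\;y'\;(\lambda j'.\Case\;l\;y\;
 (\lambda l'.\fn{cmp}\;j'\;l'\;y\;y'))\\
\Case\;j\;y\;K&=&j\;y\;(\lambda p.\lambda q.\fn{find}\;p\;q\;K\;\zero)\\
\fn{find}\;p\;q\;K\;i&=&p\;(\Put\;(\lambda l.\fn{cmp}\;l\;i\;
 (\lambda\_.\fn{find}\;p\;q\;K\;\Succ(i))\;\fn{ok}));\\
&&\Get\;(q\;(\lambda\_.K\;i))\;i
\end{array}
\]

\begin{lemma}
\label{lem:case}
$(C_0)$ holds. If $(C_l)$ and $(P_l)$ hold for all $l\le n$, then $(C_{n+1})$
holds.
\end{lemma}
\begin{proof}
The first claim is immediate. On numerals up to $n$, $\fn{cmp}$ behaves as
$y\;()$ if its first argument exceeds its second, and as $y'\;()$ otherwise.
Let $p,q$ be the two functions stored in $\Succ(\bar n)$, and consider
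$\fn{find}\;p\;q\;K\;\bar i$ for $i\le n$.

By $(P_n)$, its first half is equivalent to
$\fn{find}\;p\;q\;K\;\overline{i+1}$ if $i<n$, and converges if $i=n$. By
$(P_i)$, its second half converges if $i<n$, and is equivalent to $K\;\bar n$
if $i=n$. Downward induction on $i$ gives
$\fn{find}\;p\;q\;K\;\bar i\simeq K\;\bar n$. \qed
\end{proof}

Each $\gamma\in W$ violates a condition of Definition~\ref{def:tame}. We fix
one violation for each $\gamma$ and define its four functions accordingly. All
the wild channels named below belong to $W$.

\subsubsection{Function channels.}
The result channel $\alpha$ of $\gamma$ is live. If the argument channel
$\delta$ is wild, put
\[
\begin{array}{ll}
\Put_\gamma\;s=\lambda a.(\Recv_\delta\;a\;s;\dum_\alpha), &
\Get_\gamma\;f\;j=\Send_\delta\;j\;(\lambda a.\obs_\alpha[f\;a]),\\
\Send_\gamma\;j\;K=K\;(\lambda a.(\Get_\delta\;a\;j;\dum_\alpha)),\quad &
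\Recv_\gamma\;f\;s=\Let{a}{\Put_\delta\;s}{\obs_\alpha[f\;a]} .
\end{array}
\]
By Lemma~\ref{lem:obs}, $(P_n)$ and $(S_n)$ for $\gamma$ follow from $(S_n)$
and $(P_n)$ for $\delta$, respectively. Otherwise $\alpha$ is wild, and we put
\[
\begin{array}{ll}
\Put_\gamma\;s=\lambda\_.\Put_\alpha\;s\;(), &
\Get_\gamma\;f\;j=\Get_\alpha\;(\lambda\_.f\;d)\;j,\\
\Send_\gamma\;j\;K=\Send_\alpha\;j\;(\lambda t.K\;(\lambda\_.t\;())),\quad &
\Recv_\gamma\;f\;s=\Recv_\alpha\;(\lambda\_.f\;d)\;s .
\end{array}
\]
Then $(P_n)$ and $(S_n)$ for $\gamma$ follow from the same statements for
$\alpha$.

\subsubsection{Computation channels.}
Let $\gamma=(\rho,\rho')$. The violated condition singles out a \emph{target}
move. It is $\ret$ for (a), the offending operation $o$ for (b) and (c), and
the last operation of an offending simple cycle for (d). Take a shortest
sequence of moves $\mu_1,\dots,\mu_r$ that ends in the target, such that
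$\gamma$ allows $\mu_1$ and $\gamma\cdot\mu_i$ allows $\mu_{i+1}$. Its moves
are distinct, and we use the first copy of each operation in it. The channels
$\alpha_1=\ans(\rho',\mu_1)$ and $\alpha_{i+1}=\ans(\rho'\cdot\mu_i,\mu_{i+1})$
are live. Let $\pre$ stand for the prefix $\mu_1\;d;\dots;\mu_{r-1}\;d$. When
$\mu_1$ is an operation, let $z$ be its fourth copy.

For $c:O$ with free variables $x$ and $k$, and for a set $H$ of further
clauses, let
\[
\run(t,c,H)=\obs_{\alpha_1}[\Han{h}{t\;()}] .
\]
Here $h$ consists of $H$ and the clauses
\[
\mu_i\;\_\;k=\obs_{\alpha_{i+1}}[k\;d];\dum_{\alpha_i}\ \ (i<r),\qquad
\mu_r\;x\;k=c;\dum_{\alpha_r},\qquad z\;\_\;\_=\dum_{\alpha_1}.
\]
For $\mu_r=\ret$, the middle clause is the return clause and has no $k$. If
$\rho'$ is pure, then $r=1$ and $\mu_1=\ret$, and we let $\run(t,c,H)$ be
$\Let{x}{t\;()}{c}$ instead. Applying Lemma~\ref{lem:obs} once for each $\mu_i$
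gives the following facts.
\begin{enumerate}
\item[(R1)] The run does not converge if $t\;()$ makes no move. It converges if
$t\;()\to^*\last_z(d)$.
\item[(R2)] Suppose $t\;()\to^*\pre;c_0$. If $\mu_r=\ret$ and
$c_0\to^*\Ret v$, then the run is equivalent to $c[v/x]$. If
$c_0\to^*\Let{y}{\mu_r\;v}{c_1}$, then it is equivalent to $c[v/x,\kappa/k]$,
where $\kappa\;w\to^*\Han{h}{c_1[w/y]}$ for all $w$.
\end{enumerate}
We first define auxiliary functions $\Put^\circ$, $\Get^\circ$, $\Send^\circ$
and $\Recv^\circ$ for $\gamma$. We show that they satisfy $(P_n)$ and $(S_n)$,
provided that $(C_l)$, $(P_l)$ and $(S_l)$ hold for all $l\le n$ and for the
wild channels that they use. In every case, the second part of $(P_n)$ follows
from (R1), in case (c) after applying $(S_n)$.

\emph{Cases (a) and (b).} Let $\delta$ be the wild channel $\val(\gamma)$ or
$A_o$, respectively.
\[
\begin{array}{rcl}
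\Put^\circ\;s&=&\lambda\_.(\pre;\Let{v}{\Put_\delta\;s}{\last_{\mu_r}(v)})\\
\Get^\circ\;t\;j&=&\run(t,\Get_\delta\;x\;j,\emptyset)\\
\Send^\circ\;j\;K&=&\Send_\delta\;j\;
 (\lambda v.K\;(\lambda\_.(\pre;\last_{\mu_r}(v))))\\
\Recv^\circ\;t\;s&=&\run(t,\Recv_\delta\;x\;s,\emptyset)
\end{array}
\]
By (R2), $(P_n)$ and $(S_n)$ reduce to the same statements for $\delta$.

\emph{Case (c).} Let $\delta=B_o$. Take a move $\nu$ allowed by
$\gamma\cdot o$, using its second copy if it is an operation. Let
$\beta=\ans(\rho'\cdot o,\nu)$, and let $H$ be the clause for $\nu$ with body
$\dum_\beta$.
\[
\begin{array}{rcl}
\Put^\circ\;s&=&\lambda\_.(\pre;\Let{y}{o\;d}{(\Recv_\delta\;y\;s;\last_\nu(d))})\\
\Get^\circ\;t\;j&=&\Send_\delta\;j\;(\lambda w.\run(t,\obs_\beta[k\;w],H))\\
\Send^\circ\;j\;K&=&K\;(\lambda\_.(\pre;
 \Let{y}{o\;d}{(\Get_\delta\;y\;j;\last_\nu(d))}))\\
\Recv^\circ\;t\;s&=&\Let{w}{\Put_\delta\;s}{\run(t,\obs_\beta[k\;w],H)}
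\end{array}
\]
For any test $c$, we have $\obs_\beta[\Han{h}{(c;\last_\nu(d))}]\simeq c$. So
by (R2), $(P_n)$ and $(S_n)$ reduce to $(S_n)$ and $(P_n)$ for $\delta$,
respectively.

\emph{Case (d).} Let $p_1\to\dots\to p_m\to p_1$ be the cycle, with indices
taken modulo $m$. All its labels $\ell_i=(J_{p_i},I_{p_{i-1}})$ are wild. We
use second copies for the $p_i$, and write $\hat p_i$ for the third copies.
Recall that $\mu_r$ is the first copy of $p_m$. Write $\Put_i$ and $\Get_i$ for
the functions of $\ell_i$, and $\tilde k$ for $\lambda\_.k\;d$.

To pass a stream, the producer runs around the cycle forever and evaluates one
entry per step. The consumer counts down.
\[
\begin{array}{rcl}
w_i\;s\;j&=&s\;j;\ p_i\;d;\ w_{i+1}\;s\;\Succ(j)\\
\Put^\circ\;s&=&\lambda\_.(\pre;\mu_r\;d;w_1\;s\;\zero)\\
\Get^\circ\;t\;j&=&\run(t,\Get_1\;\tilde k\;j,H)\\
H&=&\{\,p_i\;\_\;k=\Put_i\;(\lambda l.\Case\;l\;\fn{ok}\;
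 (\lambda l'.\Get_{i+1}\;\tilde k\;l'))\;()\,\}_i
\end{array}
\]
The result type of $w_i$ is $\rho\cdot p_{i-1}$. Let
$u_{i,q}=\lambda\_.\Han{h}{w_i\;s\;\bar q}$. We claim that, for $l\le n$ and
all $i$ and $q$,
\[
\Get_i\;u_{i,q}\;\bar l\ \simeq\ s\;\bar q;\dots;s\;\overline{q+l}.
\]
If $s\;\bar q$ does not converge, this is the second part of $(P_l)$. Otherwise
$u_{i,q}$ behaves as $\Put_i\;s'$, where $s'\;\bar0$ converges and
$s'\;\overline{l'+1}\simeq\Get_{i+1}\;u_{i+1,q+1}\;\overline{l'}$ for $l'<n$.
The claim then follows from $(P_l)$ by induction on $l$. With $q=0$, $l=n$ and
(R2), it gives $(P_n)$.

To pass a number, the producer takes that many steps and then exits. The
consumer counts up.
\[
\begin{array}{rcl}
b_i\;j\;K&=&\Case\;j\;(\lambda\_.K\;(\lambda\_.\last_{\hat p_i}(d)))\\
&&\qquad(\lambda j'.b_{i+1}\;j'\;(\lambda t.K\;(\lambda\_.(p_i\;d;t\;()))))\\
\Send^\circ\;j\;K&=&b_1\;j\;(\lambda t.K\;(\lambda\_.(\pre;\mu_r\;d;t\;())))\\
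\Recv^\circ\;t\;s&=&\run(t,\Get_1\;\tilde k\;\zero,H')\\
H'&=&\{\,p_i\;\_\;k=\Put_i\;(\lambda l.\Get_{i+1}\;\tilde k\;\Succ(l))\;(),\quad
 \hat p_i\;\_\;\_=\Put_i\;s\;()\,\}_i
\end{array}
\]
Define thunks of type $\unit\to\rho\cdot p_{i-1}$ by
$t_{i,0}=\lambda\_.\last_{\hat p_i}(d)$ and
$t_{i,q+1}=\lambda\_.(p_i\;d;t_{i+1,q}\;())$. For $q\le n$, induction on $q$
gives $b_i\;\bar q\;K\simeq K\;t_{i,q}$. With $h$ now the handler built from
$H'$, we claim that for $l+q\le n$,
\[
\Get_i\;(\lambda\_.\Han{h}{t_{i,q}\;()})\;\bar l\ \simeq\ s[l+q].
\]
For $q=0$ this is $(P_l)$. For $q>0$, by $(P_l)$ and induction on $q$, the left
side converges exactly when $s[l'+q]$ converges for all $l'\le l$. This proves
the claim. With $l=0$, $q=n$ and (R2), it gives $(S_n)$.

\emph{The final functions.} In case (a), the four functions of $\gamma$ are the
auxiliary ones. In cases (b)--(d), the channels used need not be smaller than
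$\gamma$, so we treat the number $0$ directly and shift the other numbers by
one. Here $\mu_1$ is an operation. With $s^+=\lambda l.s\;\Succ(l)$, put
\[
\begin{array}{rcl}
\Put_\gamma\;s&=&\lambda\_.(s\;\zero;\Put^\circ\;s^+\;())\\
\Get_\gamma\;t\;j&=&\Case\;j\;(\lambda\_.\obs_{\alpha_1}
 [\Han{\{\mu_1\;\_\;\_=\dum_{\alpha_1}\}}{t\;()}])\\
&&\qquad(\lambda i.\Get^\circ\;t\;i)\\
\Send_\gamma\;j\;K&=&\Case\;j\;(\lambda\_.K\;(\lambda\_.\last_z(d)))\;
 (\lambda i.\Send^\circ\;i\;K)\\
\Recv_\gamma\;t\;s&=&s\;\zero;\Recv^\circ\;t\;s^+
\end{array}
\]
Then $(P_0)$ holds because $\Put^\circ\;s^+\;()$ makes the move $\mu_1$, and
$(S_0)$ holds by (R1). Also, $s[n+1]\simeq(s\;\bar0;s^+[n])$. So $(P_{n+1})$
and $(S_{n+1})$ for $\gamma$ follow from $(C_{n+1})$ together with $(P_n)$ and
$(S_n)$ for the auxiliary functions. When $s\;\bar0$ does not converge,
$(P_{n+1})$ uses the second part of $(P_n)$.

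\begin{proof}[of Theorem~\ref{thm:undec}]
We prove $(C_n)$, $(P_n)$ and $(S_n)$ by induction on $n$.
Lemma~\ref{lem:case} gives $(C_n)$. We then obtain $(P_n)$ and $(S_n)$ by an
inner induction on the size of $\gamma$. Function channels and case (a) need
them only for a smaller channel. Cases (b)--(d) need only $(C_n)$ and the
statements for numbers below $n$.

Halting is undecidable for two-counter machines started with zero
counters~\cite{Min67}. Given such a machine, define a recursive function $f$
with result type $O$. Its arguments are the control state, coded by Booleans,
and two values of type $C$. It increments with $\Succ$, tests and decrements
with $\Case$, and returns $()$ in the halting state.

By $(C_n)$ and induction on $m$, the $m$-th approximant of $f$ converges on a
configuration exactly when the machine halts from it in fewer than $m$ steps.
So by Lemma~\ref{lem:untyped}, the program
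$f\;q_0\;\zero\;\zero;\Ret\kw{true}$, with $q_0$ the initial state, returns
$\kw{true}$ if and only if the machine halts. The program is
$\Sigma^{(4)}$-typable. Its derivation uses only rows that occur in
$\Sigma^{(4)}$, so it is plain if $\Sigma$ is. \qed
\end{proof}

\section{Related Work}
\label{sec:related}

Dal Lago and Ghyselen~\cite{DG24} proved that effect handlers make reachability
undecidable, and Kobayashi~\cite{Kob25} gave simpler proofs. The counters of
Example~\ref{ex:mm} are those of~\cite{ET25}, which adapts Kobayashi's encoding
by exceptions. We only add the remark that they are ATM-typable. These papers
exhibit particular undecidable classes, whereas Theorem~\ref{thm:undec} builds
counters from an arbitrary wild signature.

The closest work is that of Endo and Terauchi~\cite{ET25}, whose language and
type system we use. Their type system comes from Kawamata et
al.~\cite{KUST24}, and their CPS transformation draws on Materzok and
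Biernacki~\cite{MB11}. Their argument applies to signatures with no effectful
subterm. Theorem~\ref{thm:dec} contains this case, and Theorem~\ref{thm:main}
gives the full range in which their statement holds.

Sekiyama and Unno~\cite{SU24} first obtained decidability from ATM. Sekiyama,
Dal Lago and Unno~\cite{SDU25} added subtyping and a polymorphic answer type
for tail-resumptive handlers. Both papers use CPS transformations. Their types
carry their own signatures, so that no operation occurs in its own type. With
rows, this discipline corresponds to stratification, which is also a familiar
condition for termination~\cite{FKLP19,PX25}. Example~\ref{ex:bracket} shows
that decidability extends beyond it. On the other hand, those two papers treat
general higher-order model checking, and we cover neither that nor the
polymorphic answer type.

Catozi, Dal Lago and Sekiyama~\cite{CDS26} obtain decidability from behavioral
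types that record the tree of operations of a term. They propose the existence
of a finite model as the explanation of decidability. For ATM, our results turn
this explanation into an equivalence: a set of operation types either has the
finite model of Section~\ref{sec:model} or is undecidable. Our sets $Z_e$
record finite trees, as their types do, but only between cut edges.

Deciding convergence in a finite model by means of a logical relation is
classical~\cite{Plo77,Sta04}. Building larger counters from smaller ones at
higher types goes back at least to Jones~\cite{Jon01}, where the types grow
with the counters. Penelle, Salvati and Sutre~\cite{PSS18} showed that even a
counter without a zero test leads to undecidability under higher-order control.
That result suggested that observing convergence alone would be enough in
Section~\ref{sec:counters}.

\section{Conclusion}
\label{sec:conc}

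We have determined for which operation types ATM typing makes reachability
decidable. Decidability holds exactly for tame signatures. These can be
recognized in polynomial time, and their reachability problem is
\textsc{Tower}-complete. A verifier may therefore accept operations that occur
in their own types, as long as the signature passes this test.

Three questions remain. We have not classified individual wild signatures with
fewer than four names per type, where a computation may have too few distinct
moves for our encoding. We have not extended Theorem~\ref{thm:dec} from
reachability to monadic second-order properties. Finally, it would be useful to
combine tameness with the answer-type polymorphism of~\cite{SDU25}.

\appendix
\section{Proof of Lemma~\ref{lem:untyped}}

We count the unfolding of a $\kw{rec}$ and the following application as one
step.

1. Let $\sqsubseteq_n$ be the least relation that is closed under the term
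constructors and relates the $i$-th approximant of $\kw{rec}\;f=v$ to
$\kw{rec}\;f=v'$ whenever $i\ge n$ and $v\sqsubseteq_nv'$. It is closed under
substitution. If $c\sqsubseteq_{n+1}c'$, then each step of $c'$ is matched by a
step of $c$, and the results are related by $\sqsubseteq_n$. So a run of $n$
steps is reproduced by $c^{(m)}$ for every $m\ge n$. If $c\sqsubseteq_0c'$,
then each step of $c$ either brings $\Omega$ into evaluation position or is
matched by a step of $c'$. This gives the converse.

2. Relate $e$ to $e'$ if $e'$ results from $e$ by replacing disjoint closed
subcomputations with reducts. This relation is closed under substitution. If a
replaced subterm of $e$ is in evaluation position, first reduce it. The two
terms then agree along the path to the redex. So either both are irreducible
and of the same form, or the same rule applies to both and the results are
related. The claim follows by determinism.

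3. Beki\'c's translation into nested $\kw{rec}$ preserves types, and it
preserves the infinite term obtained by unfolding all recursive definitions.
Reduction depends only on that infinite term. \qed

\section{Proof of Lemma~\ref{lem:typing}}

Reflexivity follows by induction on the type, and transitivity by induction on
the middle type. That a supertype permits the moves of a subtype then follows
by inspecting the three rules for computation types. Substitution is by
induction on derivations.

Item~2 is also by induction on derivations. For $o\;v$ itself, we use
$B_o/\pure\le B_o/I_o\Rightarrow_\eps I_o$. The rule for a pure $\kw{let}$
cannot type $E[o\;v]$, because a pure type does not permit $o$. In the rule for
an effectful $\kw{let}$, the induction hypothesis replaces the final answer
type of the first premise, and hence of the conclusion, by $I_o$. For
subsumption, $\rho\le\pi$ implies $\rho\cdot o\le\pi\cdot o$.

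For preservation, consider $\Han{h}{c}$ with $c:\rho$. If $c=\Ret v$, the
reduct is an instance of the return clause. If $c=E[o\;v]$, then item~2 gives
the captured continuation the type $B_o\to I_o$, so the reduct has type $J_o$.
In both cases the reduct has the first component of $\ans(\rho,\mu)$ as its
type, and this is a subtype of the type of the block. An effectful
$\Let{x}{\Ret v}{c_2}$ has $\rho\le\rho'$ in the notation of
Figure~\ref{fig:types}, by item~2, so subsumption applies to $c_2[v/x]$. The
other reductions are as in the simply-typed $\lambda$ calculus with subtyping.
Item~3 follows from preservation for $c$ and the first two cases. \qed
\end{document}
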